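\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Krat}{\mathcal K_{\mathrm{rat}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Return-time sets in nilpotent actions]{Polynomial return-time sets in minimal actions of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which tuples of polynomial sequences are jointly transitive on a weakly mixing minimal action of a nilpotent group: the quotient of any two of them must generate a transitive subgroup. More generally, under this condition a weakly mixing factor of an arbitrary minimal system changes polynomial return-times only by non-piecewise syndetic sets. We deduce a principle for transferring ergodic theorems to totally minimal systems. As applications, we extend to totally minimal nilpotent actions both Qiu's theorem on dense polynomial orbits and the two-set case of the structure theorem of Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson.
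\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finitely generated nilpotent group, and a \textit{system} $(X,G)$ is an action of $G$ by homeomorphisms of a compact Hausdorff space. A \textit{polynomial sequence} in $G$ has the form $n\mapsto a_1^{q_1(n)}\cdots a_s^{q_s(n)}$, where $a_i\in G$ and the $q_i$ are integer-valued polynomials. For a tuple $g=(g_1,\ldots,g_d)$ of such sequences and open sets $U_1,\ldots,U_d\subset X$, we study the \textit{return-time set}
\begin{equation}\label{R}
R_g(U_1,\ldots,U_d)=\{n: g_1(n)^{-1}U_1\cap\cdots\cap g_d(n)^{-1}U_d\neq\emptyset\}.
\end{equation}
Translating the $U_i$, we may and do assume that $g_i(0)=e$. We call $g$ \textit{jointly transitive} if \eqref{R} is nonempty whenever all the $U_i$ are.

For $G=\Z$ these sets are well understood. After work of Glasner \cite{Glasner}, of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} and of Qiu \cite{Qiu}, the next theorem was obtained in \cite{GKLMRR} with $k=\infty$, and by Kousek \cite{Kousek} with $k$ finite.

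\begin{theorem}[\cite{GKLMRR,Kousek}]\label{Z}
Let $g$ be a tuple of distinct integer polynomials vanishing at $0$. There is $k\in\N$ such that, for every minimal metric system $(X,\Z)$ with maximal $k$-step pronilfactor $\pi_k:X\to X_k$ and all nonempty open $U_1,\ldots,U_d\subset X$, the set
$$R_g((\pi_kU_1)^\circ,\ldots,(\pi_kU_d)^\circ)\setminus R_g(U_1,\ldots,U_d)$$
is not piecewise syndetic.
\end{theorem}

Polynomial multiple recurrence holds in every nilpotent group \cite{Leibman94,Leibman98}, so one would like a similar theory in that generality. The closest result we know is due to Huang, Shao and Ye.

\begin{theorem}[cf. \cite{HSY}]\label{HSY}
If every element of $G\setminus\{e\}$ acts on the compact metric space $X$ as a minimal and weakly mixing homeomorphism, then every tuple of distinct polynomial sequences is jointly transitive.
\end{theorem}

For abelian groups there are further results of Cao and Shao \cite{CaoShao}, of Donoso, Koutsogiannis and Sun \cite{DKS} for linear iterates, and of \'Alvarez \cite{Alvarez} for iterates of distinct degrees.

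The hypothesis of Theorem \ref{HSY} concerns the whole group, whereas the conclusion only forces the groups
$$H(g_i,g_j)=\langle g_i(n)g_j(n)^{-1}:n\in\Z\rangle,\qquad i\neq j,$$
to act transitively. The reason is that the usual induction produces leading coefficients and commutators, and information about the groups $H(g_i,g_j)$ says nothing about these elements. In ergodic theory, the same difficulty was overcome by Frantzikinakis and Kuca \cite{FK} for commuting transformations, and by Koutsogiannis, Kuca and Sun \cite{KKS} for $2$-step groups and iterates of distinct degrees.

\begin{question}
On a weakly mixing minimal system, does transitivity of the groups $H(g_i,g_j)$ imply joint transitivity?
\end{question}

Our main result shows that it does, in every step. It applies to any minimal system with a weakly mixing factor.

\begin{thmx}\label{A}
Let $(X,G)$ be minimal, let $\pi:X\to V$ be a factor map onto a weakly mixing system, and suppose that $H(g_1,g_j)$ is transitive on $V$ for $j=2,\ldots,d$. Then, for all nonempty open sets $U_1\subset V$ and $U_2,\ldots,U_d\subset X$, the set
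$$R_g(X,U_2,\ldots,U_d)\setminus R_g(\pi^{-1}U_1,U_2,\ldots,U_d)$$
is not piecewise syndetic. If $(X,G)$ is itself weakly mixing, then for any tuple $g$ the following are equivalent.
\begin{enumerate}[(i)]
\item $H(g_i,g_j)$ is transitive on $X$ for all $i\neq j$.
\item $g$ is jointly transitive.
\item $\Z\setminus R_g(U_1,\ldots,U_d)$ is not piecewise syndetic, for all nonempty open $U_i\subset X$.
\end{enumerate}
\end{thmx}

One consequence is a topological and nilpotent form of the weak mixing theorem of \cite{FK}.

\begin{corollary}\label{cor}
Let $T_1,\ldots,T_d$ be weakly mixing homeomorphisms of a compact metric space $X$ which generate a nilpotent group acting minimally. Let $p_1,\ldots,p_d\in\Z[x]$ be nonzero, pairwise non-proportional and vanishing at $0$. Then, for a residual set of $x\in X$, the set $\{(T_1^{p_1(n)}x,\ldots,T_d^{p_d(n)}x):n\in\Z\}$ is dense in $X^d$.
\end{corollary}

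Theorem \ref{A} also has consequences for systems that are not weakly mixing. Call $(X,G)$ \textit{totally minimal} if every subgroup of finite index acts minimally. For an invariant probability measure $\mu$, let $\Krat$ be the $\sigma$-algebra generated by the sets with finite orbit. Total minimality does not make $\Krat$ trivial, so an ergodic theorem leaves room for congruence obstructions. These turn out never to affect open sets.

\begin{thmx}\label{B}
Let $(X,G)$ be a totally minimal metric system on which $H(g_i,g_j)$ is transitive for all $i\ne j$. Suppose that, for some invariant probability measure $\mu$,
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int\prod_{j=1}^d f_j(g_j(n)x)\,d\mu(x)=0$$
whenever $f_1,\ldots,f_d\in L^\infty(\mu)$ and $\E(f_i|\Krat)=0$ for some $i$. Then $g$ is jointly transitive.
\end{thmx}

For $d=2$ and $G=H(g_1,g_2)$ the ergodic hypothesis always holds. This leads to the next result. For $G=\Z$, its first part was conjectured in \cite{GHSWY} and proved in \cite{Qiu}.

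\begin{thmx}\label{C}
Let $(X,G)$ be a totally minimal metric system, and let $p$ be a polynomial sequence with $p(0)=e$ whose values generate $G$.
\begin{enumerate}[(i)]
\item For a residual set of $x\in X$, the set $\{p(n)x:n\in\Z\}$ is dense in $X$.
\item Let $\pi_1:X\to X_1$ be the maximal equicontinuous factor. For all nonempty open $U,U'\subset X$, the set
$R_{(e,p)}((\pi_1U)^\circ,(\pi_1U')^\circ)\setminus R_{(e,p)}(U,U')$
is not piecewise syndetic.
\end{enumerate}
\end{thmx}

Taking $p=g_2g_1^{-1}$, this covers every pair $(g_1,g_2)$ for which $H(g_1,g_2)$ is totally minimal.

To prove Theorem \ref{A}, we consider the automorphisms of the universal minimal system that can be applied to some of the sets $U_i$ without destroying their return-times. They form a normal subgroup $\mathcal N$. A Galois-type argument reduces the theorem to showing that $\mathcal N$ acts nontrivially on each relevant system. It is then enough to treat \emph{one} nontrivial factor of that system, which we choose so that induction on the group applies. Returning from this factor requires the following Ramsey theorem.

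Let $P_m$ be the group of polynomial maps $p:\Z^m\to G$ with $p(0)=e$. For a polynomial map $q$ of variables $n_1,n_2,\ldots\in\Z^m$, let $q|_i$ be obtained by setting all variables except $n_i$ to zero. Write $n_\alpha=\sum_{i\in\alpha}n_i$ and $[N]=\{1,\ldots,N\}$.

\begin{thmx}\label{D}
Let $B\subset P_m$ be finite and nonempty, and let $r\in\N$. There are $N\in\N$ and a finite set $\mathcal L$ of pairs $(\alpha,q)$, with $\emptyset\ne\alpha\subset[N]$, $q\in P_{mN}$ and
$$q|_i=e\ \text{ for } i\in\alpha,\qquad q|_i\in B\ \text{ for } i\in[N]\setminus\alpha,$$
such that every $r$-colouring of $P_{mN}$ is constant on $\{b(n_\alpha)q:b\in B\}$ for some $(\alpha,q)\in\mathcal L$.
\end{thmx}

Without the conditions on $q|_i$, this is essentially the nilpotent polynomial Hales--Jewett theorem of Bergelson and Leibman \cite{BL03}. Those conditions play the role that the alphabet plays in Spencer's restricted van der Waerden theorem \cite{Spencer}. The proof is by colour focusing, as in \cite{Walters}.

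We do not obtain the full nilpotent analogue of Theorem \ref{Z}. For three or more sets, or without total minimality, we leave open whether pronilfactors are characteristic when the groups $H(g_i,g_j)$ act minimally. Our method would need a version of Theorem \ref{A} relative to a factor.

\section{Preliminaries}

\subsection{Combinatorics}

A subset of $\Z$ is \textit{syndetic} if it has bounded gaps, \textit{thick} if it contains arbitrarily long intervals, and \textit{piecewise syndetic} if it is the intersection of a syndetic and a thick set. A set $S$ is \textit{thickly syndetic} if $\bigcap_{l=0}^L(S-l)$ is syndetic for every $L$. Finite intersections of thickly syndetic sets are thickly syndetic.

\begin{lemma}[{\cite[Lemma 2.1]{GKLMRR}, in the form given in \cite{Kousek}}]\label{pws}
Let $S'\subset S\subset\Z$. If $\bigcap_{f\in F}(S'-f)$ is syndetic for every finite $F\subset S$, then $S\setminus S'$ is not piecewise syndetic.
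\end{lemma}

\subsection{Nilpotent groups and polynomial maps}

We use the following standard facts. Subgroups of $G$ are finitely generated and subnormal. A subgroup of infinite index has smaller Hirsch length, and lies in the kernel of a nonzero homomorphism $G\to\Z$. The torsion elements form a finite normal subgroup, which meets the centre nontrivially unless it is trivial. If $G$ is torsion-free, the centraliser of a noncentral element has infinite index.

Polynomial maps $\Z^m\to G$ are defined as for $m=1$. Equivalently \cite{Leibman02}, all their derivatives of some order are trivial, a derivative of $p$ being a map $n\mapsto p(n)^{-1}p(n+h)$. They are periodic modulo normal subgroups of finite index. If $G$ is torsion-free, their Malcev coordinates are polynomials, so two distinct polynomial maps agree only on a proper algebraic subset of $\Z^m$.

Put $D_hp(n)=p(h)^{-1}p(n+h)$. For $p,q\in P_m$, define $H(p,q)$ as in the introduction. With $f=pq^{-1}$ we have $D_hp(n)D_hq(n)^{-1}=q(h)^{-1}D_hf(n)q(h)$, and hence
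\begin{equation}\label{conj}
H(D_hp,D_hq)=q(h)^{-1}H(p,q)\,q(h).
\end{equation}
Neither $H(p,q)$ nor \eqref{R} changes if all the maps are multiplied on the right by the same polynomial map.

We need Bergelson's PET induction \cite{Bergelson}, in a form close to that of \cite{ZK}. Consider polynomial maps $b(n;w)$ of a variable $n\in\Z^m$ and finitely many integer parameters $w$ (possibly none), with $b(0;w)=e$. A \textit{descendant} of $b$ is a map $\gamma^{-1}(D_hb)\gamma$, where $h=h(w)\in\Z^m$ and $\gamma=\gamma(w)\in G$ are polynomial in $w$, and $D_h$ acts on the variable $n$.

\begin{lemma}\label{PET}
Let $Q$ be a group of such maps that is closed under taking descendants. Let $\mathcal C$ be a class of finite subsets of $Q$ such that $\emptyset\in\mathcal C$ and
\begin{enumerate}[(a)]
\item if $B\in\mathcal C$ and $c\in Q$, then $Bc\in\mathcal C$;
\item if $e\notin B$ and every finite set of descendants of members of $B$ is in $\mathcal C$, then $B\cup\{e\}\in\mathcal C$.
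\end{enumerate}
Then $\mathcal C$ contains every finite subset of $Q$.
\end{lemma}

\begin{proof}
Fix a finite subset of $Q$. Repeating each term of the lower central series often enough, we get a filtration $G=G_0=G_1\supset\cdots\supset G_{s+1}=\{e\}$, with $[G_i,G_j]\subset G_{i+j}$, such that the $k$-th derivatives in $n$ of the given maps take values in $G_k$. Let $\widetilde Q_i$ be the set of maps whose $k$-th derivatives take values in $G_{i+k}$ for all $k\geq0$. By the Lazard--Leibman theorem \cite{Leibman02,ZK}, these are groups and $[\widetilde Q_i,\widetilde Q_j]\subset\widetilde Q_{i+j}$.

Put $Q_i=Q\cap\widetilde Q_i$, so that $Q_s=\{e\}$. A map $b\in Q_i$ takes values in $G_{i+1}$, and maps independent of $n$ lie in $\widetilde Q_1$. Thus the descendants of $b$ lie in $bQ_{i+1}$.

Give a finite set $B\subset Q_0$ the weight $(w_0,\ldots,w_{s-1})$, where $w_i$ counts the nontrivial cosets of $Q_{i+1}$ in $Q_i$ that meet $B$. Order weights lexicographically. Suppose that $e\notin B$, that $B'$ is a nonempty finite set of descendants, and that $c\in B'\cap Q_i$ with $i$ maximal. Then $B'c^{-1}$ contains $e$. Compared with $B$, its first $i$ weights are no larger and its weight $w_i$ is smaller. By induction on the weight, $\mathcal C$ contains all finite subsets of $Q_0$ containing $e$, and by (a) all the others.
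\end{proof}

\subsection{Topological dynamics}

A subgroup $H\le G$ is \textit{transitive} on $X$ if for all nonempty open $U,U'$ some $h\in H$ satisfies $hU\cap U'\ne\emptyset$. It is \textit{weakly mixing} if it is transitive on $X\times X$. For an element of $G$, these words refer to the cyclic group it generates. The next lemma is an argument of Furstenberg \cite{Furstenberg}.

\begin{lemma}\label{commute}
A transitive element $a$ that commutes with every element of a weakly mixing subgroup $C$ is weakly mixing.
\end{lemma}

\begin{proof}
Given nonempty open sets $U_1,U_2,U_1',U_2'$, choose $c\in C$ such that $U=U_1\cap cU_2$ and $U'=U_1'\cap cU_2'$ are nonempty. If $a^kU$ meets $U'$, then $a^kU_i$ meets $U_i'$ for $i=1,2$.
\end{proof}

For the following facts, see \cite{Auslander,McMahon}. Factor maps between minimal systems are semiopen. Since $G$ is amenable, a minimal system is weakly mixing if and only if it has no nontrivial equicontinuous factor. In that case its product with any minimal equicontinuous system is minimal.

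Every minimal system is a factor of the \textit{universal minimal system} $M$. The closure of an open subset of $M$ is open, and every minimal subset of $M\times M$ is the graph of an element of $\Aut(M)$, the group of homeomorphisms commuting with $G$. We say that $t\in\Aut(M)$ \textit{fixes} a factor $\rho:M\to Y$ if $\rho t=\rho$. Two factors $Y,Z$ are \textit{independent} if the map $M\to Y\times Z$ is onto.

Each $G$-invariant algebra of clopen subsets of $M$ defines a factor, its Stone space. The factor \textit{generated} by a clopen set is the one defined by its translates. For a factor $\rho:M\to Y$, semiopenness shows that
$$\mathcal A(Y)=\{\overline{\rho^{-1}U}:U\subset Y\text{ open}\}$$
is an invariant algebra, isomorphic to the algebra of regular open subsets of $Y$. Its Stone space is an irreducible, hence proximal, extension of $Y$. A subgroup is transitive on $Y$ exactly when it preserves no member of $\mathcal A(Y)$ other than $\emptyset$ and $M$.

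We call the factors defined by invariant subalgebras of $\mathcal A(Y)$ \textit{derived from} $Y$. A subgroup that is transitive or weakly mixing on $Y$ remains so on them, and an automorphism that fixes $Y$ fixes them.

A nontrivial $G$-system has a nontrivial automorphism, given by a central element of the quotient of $G$ that acts faithfully.

\begin{lemma}\label{galois}
Let $V,Z$ be independent factors of $M$. If every automorphism fixing $V$ fixes $Z$, then $Z$ is trivial.
\end{lemma}

\begin{proof}
Let $\zeta$ be an automorphism of $Z$. The graph of $\mathrm{id}\times\zeta$ is a minimal subset of $(V\times Z)^2$, so it is the image of a minimal subset of $M^2$. The corresponding automorphism of $M$ fixes $V$ and induces $\zeta$ on $Z$. Hence $\zeta=\mathrm{id}$.
\end{proof}

\begin{lemma}\label{indep}
Let $\pi:M\to V$ be a factor and $H\le G$. Suppose that for all nonempty open $U,U_1,\ldots,U_k\subset V$ there is $h\in H$ such that $hU$ meets every $U_i$. Then $V$ is independent of the factor $Z$ generated by any $H$-invariant clopen set $W$.
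\end{lemma}

\begin{proof}
Call a closed set $F\subset M$ \textit{full} if $\pi F=V$. Call a nonempty family of full sets \textit{admissible} if it is closed in the Vietoris topology and contains all full subsets of its members. A set \textit{splits} $F$ if both it and its complement meet $F$. Take a chain $H=H_0\lhd H_1\lhd\cdots\lhd H_s=G$. We claim that every $H_i$-invariant admissible family $\mathcal J$ has a member split by no $\gamma W$ with $\gamma\in H_i$.

For $i=0$, take $F\in\mathcal J$. After replacing $W$ by its complement if necessary, $\pi(F\cap W)$ has nonempty interior. By hypothesis, there is a net $h_k\in H$ with $h_k\pi(F\cap W)\to V$. Along a subnet, $h_kF\to F_1\in\mathcal J$ and $h_k(F\cap W)\to F_2$. Then $F_2$ is a full subset of $F_1\cap W$, as required.

Assume the claim for $i$. Let $\mathcal J$ be admissible and $H_i$-invariant, and let $\gamma\in H_{i+1}$. The family $\gamma^{-1}\mathcal J$ is also admissible and $H_i$-invariant. Since $\gamma H_i=H_i\gamma$, the members of $\mathcal J$ split by no $\delta W$ with $\delta\in\gamma H_i$ form an $H_i$-invariant admissible family. Repeating this for finitely many $\gamma$ and using compactness gives the claim for $i+1$.

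For $i=s$ we get a full set whose image in $Z$ is a single point $z$. The image of $M$ in $V\times Z$ thus contains $V\times\{z\}$, and so equals $V\times Z$ by minimality of $Z$.
\end{proof}

\section{Proof of main theorem}

We first prove Theorem \ref{D}. We then restate Theorem \ref{A} as a density statement for a topology on $\Z^m$, construct the group $\mathcal N$, and carry out the induction on $G$.

\subsection{Proof of Theorem \ref{D}}

Let $P$ be the group of polynomial maps of finitely many of the variables $n_1,n_2,\ldots\in\Z^m$ that equal $e$ at the origin. Let $Q$ be the group of polynomial maps $b(n;n_1,n_2,\ldots)$ that equal $e$ when $n=0$. Substituting $n=n_\alpha$ gives an element $b(n_\alpha)$ of $P$.

For $k\ge0$, a \textit{$k$-line} is a pair $(\alpha,q)$, where $\alpha\subset\N$ is finite and nonempty, $\min\alpha>k$, $q\in P$, and $q|_i=e$ for all $i\in[k]\cup\alpha$. Every $(k+1)$-line is a $k$-line. The \textit{$B$-points} of $(\alpha,q)$ are the maps $b(n_\alpha)q$ with $b\in B$.

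Let $\mathcal C$ consist of the finite sets $B\subset Q$ with the following property: for all $r$ and $k$ there is a finite set of $k$-lines such that every $r$-colouring of $P$ is constant on the $B$-points of one of them. We check the conditions of Lemma \ref{PET}.

For (a), take $k$ so large that $c$ involves no parameter beyond $n_k$. Take a finite set of $k$-lines for $B$, with all $\alpha\subset[N]$, and put $f=\prod_{k<i\le N}c(n_i;0)$. For each of these lines, $(\alpha,c(n_\alpha)^{-1}qf)$ is a $k$-line whose $Bc$-points are the maps $b(n_\alpha)qf$. Given a colouring $\chi$, it remains to apply the property of $B$ to $y\mapsto\chi(yf)$.

For (b), we may assume that $B\neq\emptyset$. Fix $r$ and $k$. An \textit{$s$-fan} is a tuple $(x;\alpha_1,\ldots,\alpha_s)$ such that each $(\alpha_j,x)$ is a $k$-line; the only $0$-fan is $x=e$. We construct finite sets $\mathcal L_s$ of $k$-lines and $\mathcal S_s$ of $s$-fans such that, for every $r$-colouring $\chi$, one of the following holds.
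\begin{enumerate}[(1)]
\item $\chi$ is constant on the $(B\cup\{e\})$-points of a line in $\mathcal L_s$.
\item For some fan in $\mathcal S_s$, the colouring $\chi$ is constant on the $B$-points of each $(\alpha_j,x)$, and these $s$ colours are distinct.
\end{enumerate}
The case $s=0$ is trivial, and the case $s=r+1$ proves (b).

Given $\mathcal L_s$ and $\mathcal S_s$, let $S\subset P$ be the finite set consisting of $e$ and the $(B\cup\{e\})$-points of all the lines involved in them. Let $k'\ge k$ exceed all indices occurring in these lines or in $B$. Put $\alpha_0=\emptyset$, and let $B'$ be the set of descendants
$$b'=x^{-1}(D_{n_{\alpha_j}}b)\,x,\qquad b\in B,\quad (x;\alpha_1,\ldots,\alpha_s)\in\mathcal S_s,\quad 0\le j\le s.$$
Colour $y\in P$ by $(\chi(uy))_{u\in S}$. As $B'\in\mathcal C$, this colouring is constant on the $B'$-points of a $k'$-line $(\alpha,q)$, taken from a finite list that does not depend on $\chi$. Let $y$ be one of these points. Then $y|_i=e$ for $i\le k'$.

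Apply the statement for $s$ to the colouring $u\mapsto\chi(uy)$. If (1) holds with a line $(\beta,q_0)$, then $(\beta,q_0y)$ satisfies (1) for $\chi$. Otherwise we get a fan as in (2). If $\chi(xy)$ is the colour of its $j$-th line, then $(\alpha_j,xy)$ satisfies (1). If $\chi(xy)$ is a new colour, we use the identity
$$b(n_{\alpha_j\cup\alpha})\,xq=b(n_{\alpha_j})x\cdot b'(n_\alpha)q,\qquad 0\le j\le s.$$
It shows that the left side has colour $\chi(b(n_{\alpha_j})xy)$. Hence $(xq;\alpha,\alpha_1\cup\alpha,\ldots,\alpha_s\cup\alpha)$ is an $(s+1)$-fan satisfying (2). Only finitely many lines and fans arise in this way, which completes the construction.

By Lemma \ref{PET}, the set $B$ of Theorem \ref{D} is in $\mathcal C$. Take a corresponding finite set of $0$-lines, involving only $n_1,\ldots,n_N$. Fix $b_0\in B$. For $f\in P_m$, put $\kappa(f)=e$ if $f\in B$, and $\kappa(f)=f^{-1}b_0$ otherwise. For $y\in P_{mN}$, put $\rho(y)=y\prod_{i\le N}\kappa(y|_i)(n_i)$. For each of our lines and all $b\in B$,
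$$\rho(b(n_\alpha)q)=b(n_\alpha)q',\qquad\text{where } q'=q\prod_{i\in[N]\setminus\alpha}\kappa(q|_i)(n_i).$$
The pairs $(\alpha,q')$ have the required restrictions, and the theorem follows by considering the colouring $\chi\circ\rho$. \qed

\subsection{A reduction to a density statement}

Consider all the sets \eqref{R} in $\Z^m$, for all minimal systems of all finitely generated nilpotent groups and all polynomial maps. Taking products of systems and of groups shows that this class is closed under finite intersections. It is therefore a base for a topology, which we call the \textit{return topology}. In the rest of this section, topological notions in $\Z^m$ refer to it. Polynomial maps $\Z^{m'}\to\Z^m$, and in particular translations, are continuous.

\begin{lemma}\label{open}
A nonempty open subset of $\Z$ is syndetic. A nonempty open subset of $\Z^m$ lies in no proper algebraic set. If $S'\subset S\subset\Z$ are open and $S'$ is dense in $S$, then $S\setminus S'$ is not piecewise syndetic.
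\end{lemma}

\begin{proof}
The first assertion is known \cite{BL03}, and we recall the proof. After a translation, the set contains $E=\{n:\bigcap_{b\in B}b(n)^{-1}W\ne\emptyset\}$, where $W$ is a nonempty open subset of a minimal system $X$ and $B\subset P_1$ is finite and nonempty. Write $X=\bigcup_{i\le r}\gamma_i^{-1}W$, and apply Theorem \ref{D} to $\bigcup_i\gamma_i^{-1}B\gamma_i$. Given $x\in X$ and integers $n_1,\ldots,n_N$, colour $q$ by an index $i$ with $q(n_1,\ldots,n_N)x\in\gamma_i^{-1}W$. We find that some $n_\alpha$ lies in $E$. Any thick set contains all the $n_\alpha$ for a suitable choice of $n_1,\ldots,n_N$, so $E$ is syndetic.

The second assertion follows by restricting to the lines through a point of the set. For the third, let $F\subset S$ be finite. Then $\bigcap_{f\in F}(S'-f)$ is open and dense in $\bigcap_{f\in F}(S-f)$, which contains $0$. It is thus syndetic, and Lemma \ref{pws} applies.
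\end{proof}

For finite $A,B\subset P_m$ and open sets $U,U'$, write
$$U^A(n)=\bigcap_{p\in A}p(n)^{-1}U,\qquad R_{A,B}(U,U')=\{n\in\Z^m:U^A(n)\cap U'^B(n)\ne\emptyset\}.$$
We will prove the following statement. Nothing is assumed in it about two maps that both belong to $A$, or both to $B$, and this is what allows the induction to close.

\begin{theorem}\label{main}
Let $\pi:X\to V$ be a factor map of minimal $G$-systems, with $V$ weakly mixing. Let $A,B\subset P_m$ be finite and nonempty, and suppose that $H(p,q)$ is transitive on $V$ for all $p\in A$ and $q\in B$. Then $0\in\overline{R_{A,B}(\pi^{-1}U,U')}$ for all nonempty open $U\subset V$ and $U'\subset X$.
\end{theorem}

By \eqref{conj}, the hypothesis passes to $(D_hA,D_hB)$. Applying the theorem to this pair and the sets $U^A(h)$, $U'^B(h)$ gives
\begin{equation}\label{shifted}
\{h:U^A(h)\ne\emptyset\text{ and }U'^B(h)\ne\emptyset\}\subset\overline{R_{A,B}(\pi^{-1}U,U')}.
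\end{equation}

\begin{proof}[Proof that Theorem \ref{main} implies Theorem \ref{A} and Corollary \ref{cor}]
Let $d\geq2$ and $h\in R_g(X,U_2,\ldots,U_d)$. Apply Theorem \ref{main} with $A=\{D_hg_1\}$, $B=\{D_hg_j:j\ge2\}$, $U=g_1(h)^{-1}U_1$ and $U'=\bigcap_{j\ge2}g_j(h)^{-1}U_j$. It shows that $h$ lies in the closure of $R_g(\pi^{-1}U_1,U_2,\ldots,U_d)$. Lemma \ref{open} now gives the first assertion of Theorem \ref{A}.

If $X$ is weakly mixing and (i) holds, inserting the sets $U_i$ one at a time shows that $R_g(U_1,\ldots,U_d)$ is dense in $\Z$. This gives (iii). The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate.

For the corollary, take $g=(e,T_1^{p_1},\ldots,T_d^{p_d})$. For $i\ne j$, no nonzero homomorphism $\langle T_i,T_j\rangle\to\Z$ vanishes on $H(T_i^{p_i},T_j^{p_j})$, so this subgroup has finite index. Each group in (i) thus contains a nonzero power of some $T_i$, and such powers are weakly mixing. Hence $g$ is jointly transitive, and the Baire category theorem finishes the proof.
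\end{proof}

The starting point of the induction is the following version of Theorem \ref{HSY}. Its proof adapts the arguments of \cite{HSY,CaoShao}.

\begin{lemma}\label{free}
Let $(X,G)$ be minimal with $G$ torsion-free, and let $L$ be a normal subgroup all of whose nontrivial elements are weakly mixing. If $g_1,\ldots,g_d\in P_1$ are distinct and take values in $L$, then $R_g(U_1,\ldots,U_d)$ is dense in $\Z$ for all nonempty open $U_i$.
\end{lemma}

\begin{proof}
For $a\in L\setminus\{e\}$ and nonempty open $W,W'$, the set $\{k:W\cap a^{-k}W'\ne\emptyset\}$ is thick by weak mixing \cite{Furstenberg}. It is also open, so it is thickly syndetic by Lemma \ref{open}.

We apply Lemma \ref{PET}, without parameters, to the class of finite sets of $L$-valued sequences that satisfy the conclusion. Only (b) needs proof. Let nonempty open sets $U_b\subset X$, for $b\in B\cup\{e\}$, and $E\subset\Z$ be given. Write $X=\bigcup_{i\le r}\gamma_i^{-1}U_e$. For $k_1,\ldots,k_r\in E$, put
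$$b_i=\gamma_i^{-1}(D_{k_i}b)\gamma_i,\qquad U_{b,i}=\gamma_i^{-1}b(k_i)^{-1}U_b\qquad(b\in B).$$
We choose the $k_i$ successively so that, for each sequence $c$, the sets $U_{b,i}$ with $b_i=c$ have a common point.

For fixed $i$, the map $b\mapsto b_i$ is injective. If $b(n)^{-1}b(n+1)$ is not constant, it is not periodic, so the sequences $D_kb$ are distinct for distinct $k$. Excluding finitely many $k_i$ then makes $b_i$ different from all earlier sequences. Otherwise $b(n)=a^n$ with $a\in L\setminus\{e\}$, and $b_i$ does not depend on $k_i$. We then need $\gamma_i^{-1}a^{-k_i}U_b$ to meet a given nonempty open set, which holds for a thickly syndetic set of $k_i$. Since $E$ is syndetic, all these requirements can be met.

By the hypothesis of (b), there are $n\in\bigcap_i(E-k_i)$ and $y\in X$ such that $b_i(n)y\in U_{b,i}$ for all $b$ and $i$. That is, $b(n+k_i)\gamma_iy\in U_b$. Choosing $i$ with $\gamma_iy\in U_e$, we see that $n+k_i\in E$ is a return-time for $B\cup\{e\}$.
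\end{proof}

\subsection{A key intermediate result}

Fix a weakly mixing factor $\pi:M\to V$, and let $\mathcal F$ be the family of subgroups that are transitive on $V$. It contains $G$, and is closed under conjugation and under passing to larger subgroups.

A pair $(A,B)$ of nonempty finite subsets of some $P_m$ is \textit{good} if $H(p,q)\in\mathcal F$ for all $p\in A$ and $q\in B$. Open sets $U,U'\subset M$ are \textit{linked} if $0\in\overline{R_{A,B}(U,U')}$ for every good pair, in any number of variables. This relation is symmetric. It is preserved if the sets are enlarged, or if the same element of $G$ or of $\Aut(M)$ is applied to both. Define
$$\mathcal N=\{t\in\Aut(M): tW\text{ and }W\text{ are linked for every nonempty open }W\}.$$

\begin{lemma}\label{move}
If $t\in\mathcal N$ and $(A,B)$ is good, then $R_{A,B}(U,U')\subset\overline{R_{A,B}(tU,U')}$ for all open $U,U'$. Moreover, $\mathcal N$ is a normal subgroup of $\Aut(M)$.
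\end{lemma}

\begin{proof}
Let $h\in R_{A,B}(U,U')$ and $W=U^A(h)\cap U'^B(h)$. Since $p(n+h)=p(h)D_hp(n)$,
$$h+R_{D_hA,D_hB}(tW,W)\subset R_{A,B}(tU,U').$$
The pair $(D_hA,D_hB)$ is good by \eqref{conj}, so $h$ lies in the closure of the left side. This proves the inclusion, which in turn shows that $\mathcal N$ is closed under composition. Closure under inverses and conjugation follows from the symmetries of the relation.
\end{proof}

The next lemma is where the restrictions in Theorem \ref{D} are used.

\begin{lemma}\label{partition}
If $U$ and $U_1'\cup U_2'$ are linked, then $U$ is linked with $U_1'$ or with $U_2'$.
\end{lemma}

\begin{proof}
Suppose not. For $k=1,2$, take a good pair $(A_k,B_k)$ and a neighbourhood $E_k$ of $0$ that misses $R_{A_k,B_k}(U,U_k')$, using disjoint sets of variables. Let $c$ be a polynomial map in a third set of variables, with $c(0)=e$, whose values generate $G$. Put $A=A_1\cup A_2c$ and $B=B_1\cup B_2c$. This pair is good, since $H(p,q)=G$ when $p$ and $q$ come from different indices. There is a neighbourhood $E$ of $0$ that misses $R_{A,B}(U,U_k')$ for both $k$.

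Apply Theorem \ref{D} to $B$ with $r=2$, and put
$$A'=\{a(n_\alpha)q:a\in A,\ (\alpha,q)\in\mathcal L\},\qquad B'=\{b(n_\alpha)q:b\in B,\ (\alpha,q)\in\mathcal L\}.$$
Each $a'\in A'$ has $a'|_i\in A$ for some $i$, while each $b'\in B'$ has $b'|_i\in B$ for all $i$. As $H(a',b')\supset H(a'|_i,b'|_i)$, the pair $(A',B')$ is good.

The tuples $\mathbf n=(n_1,\ldots,n_N)$ with $n_\alpha\in E$ for all $\alpha$ form a neighbourhood of $0$. Hence there are such a tuple and a point $y$ with $a'(\mathbf n)y\in U$ and $b'(\mathbf n)y\in U_1'\cup U_2'$ for all $a'\in A'$ and $b'\in B'$. Colour $f\in P_{mN}$ according to whether $f(\mathbf n)y\in U_1'$. For the pair $(\alpha,q)$ given by Theorem \ref{D}, the point $q(\mathbf n)y$ shows that $n_\alpha\in R_{A,B}(U,U_k')$ for some $k$. This contradicts $n_\alpha\in E$.
\end{proof}

\begin{corollary}\label{lift}
Let $Z$ be a nontrivial factor of $M$, defined by an algebra in which any two nonempty sets are linked. Then some $t\in\mathcal N$ does not fix $Z$.
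\end{corollary}

\begin{proof}
Let $\mathcal R$ be the set of $(x,x')\in M^2$ such that every neighbourhood of $x$ is linked with every neighbourhood of $x'$. It is closed and $G$-invariant.

If $U,U'$ are linked clopen sets, then $U\times U'$ meets $\mathcal R$. Otherwise compactness would give finite clopen partitions of $U$ and $U'$ with no cell of the first linked to a cell of the second, contrary to Lemma \ref{partition}. Therefore $\mathcal R$ maps onto $Z^2$.

The graph of a nontrivial automorphism of $Z$ is then the image of a minimal subset of $\mathcal R$. This subset is the graph of the required $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use lexicographic induction on the Hirsch length of $G$ and the order of its torsion subgroup. The trivial group needs no argument. We may assume that $X=M$, and we keep the notation of the previous subsection. Call a factor of $M$ \textit{mixing for} $\mathcal F$ if $G$ is weakly mixing on it and every member of $\mathcal F$ is transitive on it.

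\medskip
\noindent\textit{Step 1. If $Y$ is mixing for $\mathcal F$ and fixed by $\mathcal N$, then $Y$ is trivial.}

Suppose that $Y$ is nontrivial. We find a factor derived from $Y$ to which Corollary \ref{lift} applies, and this is a contradiction. There are three cases.

Suppose first that some central element $z\ne e$ is not transitive on $Y$. The $z$-invariant members of $\mathcal A(Y)$ define a nontrivial factor. It is mixing for $\mathcal F$, and the action on it factors through $G/\langle z\rangle$. By the induction hypothesis, any two nonempty sets in this algebra are linked.

In the other two cases, all nontrivial central elements are transitive on $Y$, and so weakly mixing by Lemma \ref{commute}. A homeomorphism of finite order of a space with more than one point is not weakly mixing. Thus $G$ is torsion-free. Using Lemma \ref{commute} again, with $C$ the centre, we see that every transitive element of $G$ is weakly mixing.

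Suppose next that all nontrivial elements are transitive on $Y$. If $(A,B)$ is good, then $A\cap B=\emptyset$, since the trivial group is not transitive on $Y$. Choose $v\in\Z^m$ such that the sequences $k\mapsto p(kv)$, for $p\in A\cup B$, are distinct. Lemma \ref{free} with $L=G$ then shows that any two nonempty members of $\mathcal A(Y)$ are linked.

In the remaining case, let $L$ be the last term of the upper central series whose nontrivial elements are all transitive. Let $a\neq e$ be a non-transitive element of the next term. It is not central. For each conjugate $c$ of $a$, let $\mathcal W_c$ be the algebra of $c$-invariant members of $\mathcal A(Y)$, let $Z_c$ be its Stone space, and let $G_c$ be the centraliser of $c$. The algebras $\mathcal W_c$ are nontrivial, and $\gamma\mathcal W_c=\mathcal W_{\gamma c\gamma^{-1}}$.

If $c_1,\ldots,c_s$ are distinct conjugates of $a$, the sequences $c_j^na^{-n}$ are distinct and take values in $L$. For nonempty $W_j\in\mathcal W_{c_j}$, Lemma \ref{free} gives $n$ with
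\begin{equation}\label{product}
a^n(W_1\cap\cdots\cap W_s)=\bigcap_j(c_j^na^{-n})^{-1}W_j\ne\emptyset.
\end{equation}
Hence the algebras $\mathcal W_c$ together define the factor $Z=\prod_cZ_c$.

A nonempty closed $G_c$-invariant set $F\subset Z_c$ gives the closed $G$-invariant set $\prod_{\gamma\in G/G_c}\gamma F\subset Z$. As $Z$ is minimal, so is $(Z_c,G_c)$. The latter is weakly mixing because $G_c$ contains the centre, and every member of $\mathcal F$ contained in $G_c$ is transitive on it. Since $G_c$ has infinite index, the induction hypothesis applies to this system.

Now let $(A,B)$ be good. It suffices to consider sets
$$U=\bigcap_{c\in S}U_c,\qquad U'=\bigcap_{c\in S}U_c',$$
with $S$ finite and $U_c,U_c'\in\mathcal W_c$ nonempty. Let $E=\{n:U^A(n)\ne\emptyset\text{ and }U'^B(n)\ne\emptyset\}$, an open neighbourhood of $0$.

For $c\in S$, declare $p,q\in A\cup B$ equivalent if $pq^{-1}$ takes values in $G_c$. For an equivalence class $K$ with representative $q_K$, put
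$$W_{c,K}(n)=U_c^{A\cap K}(n)\cap (U_c')^{B\cap K}(n)\in\mathcal W_{q_K(n)^{-1}cq_K(n)}.$$
The set $R_{c,K}=\{n:W_{c,K}(n)\ne\emptyset\}$ is open, and its closure contains $E$. This is clear if $K\subset A$ or $K\subset B$. Otherwise it follows from \eqref{shifted} for $(Z_c,G_c)$, applied to $(A\cap K)q_K^{-1}$ and $(B\cap K)q_K^{-1}$. So every open neighbourhood of $0$ meets $\bigcap_{c,K}R_{c,K}$ in a nonempty open set.

The polynomial maps $q_K^{-1}cq_K$ are distinct for distinct pairs $(c,K)$. By Lemma \ref{open}, that open set contains a point $n$ at which their values are distinct. By \eqref{product},
$$U^A(n)\cap U'^B(n)=\bigcap_{c,K}W_{c,K}(n)\neq\emptyset.$$
Thus $U$ and $U'$ are linked, which completes Step 1.

\medskip
\noindent\textit{Step 2. Every $H\in\mathcal F$ satisfies the hypothesis of Lemma \ref{indep}.}

Let $p\in P_m$ be a map whose values generate $H$, so that $(\{e\},\{p\})$ is good. For nonempty open sets $E\subset\Z^m$ and $U'\subset V$, put
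$$O=\overline{\bigcup_{n\in E}p(n)^{-1}\pi^{-1}U'}\in\mathcal A(V).$$
An open set $W$ meets $O$ exactly when $R_{\{e\},\{p\}}(W,\pi^{-1}U')$ meets $E$. By Lemma \ref{move}, $O$ is therefore $\mathcal N$-invariant. The factor it generates is derived from $V$ and fixed by $\mathcal N$, so it is trivial by Step 1. Hence $O=M$.

It follows that $\{n:p(n)U\cap U'\ne\emptyset\}$ is open and dense, for all nonempty open $U,U'\subset V$. Finitely many such sets have a common point, as required.

\medskip
\noindent\textit{Step 3. Conclusion.}

Let $U\subset V$ be nonempty and open, and let $Y$ be the factor generated by
$$U^*=\overline{\bigcup_{t\in\mathcal N}t\pi^{-1}U}.$$
It is fixed by $\mathcal N$. Since $\mathcal N$ is normal, it is also fixed by every automorphism that fixes $V$.

We check that $Y$ is mixing for $\mathcal F$. An equicontinuous factor of $Y$ is independent of $V$, and hence trivial by Lemma \ref{galois}. So $Y$ is weakly mixing. If $W\in\mathcal A(Y)$ is invariant under some $H\in\mathcal F$, then the factor generated by $W$ is independent of $V$, by Step 2 and Lemma \ref{indep}. It too is trivial by Lemma \ref{galois}. So $H$ is transitive on $Y$.

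Step 1 now gives $U^*=M$. Given a nonempty open $U'\subset M$, choose $t\in\mathcal N$ such that $W=t^{-1}\pi^{-1}U\cap U'$ is nonempty. The sets $tW\subset\pi^{-1}U$ and $W\subset U'$ are linked, which proves the theorem. \qed

\section{Totally minimal systems}

We use Leibman's multiple recurrence theorem \cite{Leibman98}. It states that if $G$ preserves a probability measure $\mu$, $\mu(C)>0$ and $B\subset P_1$ is finite, then
\begin{equation}\label{leibman}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Big(C\cap\bigcap_{b\in B}b(n)^{-1}C\Big)>0.
\end{equation}
Recall also that invariant measures of minimal systems have full support.

\subsection{Proof of Theorem \ref{B}}

We insert the sets $U_i$ one at a time. By symmetry, and after multiplying on the right by $g_1^{-1}$, it suffices to assume that $g_1=e$ and to show that
$$O=\bigcup_{n\in\Z}\bigcap_{j\ge2}g_j(n)^{-1}U_j$$
is dense whenever it is nonempty.

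We first show that $O\in\Krat$. Let $f$ be a weak limit in $L^2(\mu)$ of a subsequence of the averages $\frac1N\sum_{n=1}^N\prod_{j\ge2}1_{U_j}\circ g_j(n)$. It is $\Krat$-measurable by hypothesis, and it vanishes outside $O$. For $h\in\Z$, put $C=\{f=0\}\cap\bigcap_{j\ge2}g_j(h)^{-1}U_j$. If $\mu(C)>0$, then \eqref{leibman} with $B=\{D_hg_j:j\ge2\}$ gives $\int_Cf\,d\mu>0$, which is absurd. So $O=\{f>0\}$ up to a null set.

Fix a factor map $\rho:M\to X$. Let $V\subset\{0,1\}^G$ be the minimal subshift generated by the indicator function of $\overline{\rho^{-1}O}$. We claim that $V$ is weakly mixing.

If not, $V$ has a nontrivial equicontinuous factor $K/K_0$, where $K$ is a compact nilpotent group in which $G$ has dense image. Then $K_0\overline{[K,K]}\ne K$. So $V$ has a nonconstant continuous eigenfunction $\chi$, with $\chi(\gamma v)=\lambda(\gamma)\chi(v)$, and we normalise it to take the value $1$. Eigenfunctions agree on proximal pairs and $V$ is derived from $X$, so $\chi$ descends to $X$. By total minimality, $\lambda$ is nontrivial on every subgroup of finite index. Hence $\E(\chi|\Krat)=0$.

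By compactness, $V$ has a point that is maximal for the coordinatewise order. Its translates are maximal too, so there is a maximal $v$ with $\operatorname{Re}\chi(v)>0$. The cylinders that prescribe the value $1$ on finite subsets of the support of $v$ have intersection $\{v\}$. One of them therefore lies in $\{\operatorname{Re}\chi>0\}$. This gives a nonempty intersection $O'$ of finitely many translates of $O$ on which $\operatorname{Re}\chi>0$. But $O'\in\Krat$ forces $\int_{O'}\chi\,d\mu=0$, while $\mu(O')>0$. This contradiction proves the claim.

If $O$ is not dense, then $U_1=M\setminus\overline{\rho^{-1}O}$ is the preimage of a nonempty open subset of $V$. The groups $H(g_1,g_j)$ are transitive on $V$, and $R_g(M,\rho^{-1}U_2,\ldots,\rho^{-1}U_d)$ is nonempty, hence syndetic. Theorem \ref{A} then shows that $U_1$ meets $\rho^{-1}O$, which is impossible. \qed

\subsection{Proof of Theorem \ref{C}}

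The \textit{polynomial Bohr topology} on $\Z$ is the weakest one in which all polynomial maps $\Z\to\T$ are continuous. It is weaker than the return topology, so its nonempty open sets are syndetic. The next lemma is a consequence of work of Leibman, and we derive it in Appendix \ref{app}.

\begin{lemma}\label{unitary}
Let $G$ preserve a probability measure $\mu$, with Kronecker factor $\mathcal K$, and let the values of $p\in P_1$ generate $G$. For $f,f'\in L^2(\mu)$, put
$$\phi(n)=\int f\cdot f'\circ p(n)\,d\mu,\qquad \psi(n)=\int\E(f|\mathcal K)\cdot\E(f'|\mathcal K)\circ p(n)\,d\mu.$$
Then $\psi$ is continuous in the polynomial Bohr topology, and $|\phi-\psi|$ has Ces\`aro mean zero. If $f$ or $f'$ is orthogonal to $\Krat$, then $\phi$ has Ces\`aro mean zero.
\end{lemma}

By the last assertion, Theorem \ref{B} applies to $(e,p)$. Part (i) follows by the Baire category theorem.

For (ii), let $S=R_{(e,p)}((\pi_1U)^\circ,(\pi_1U')^\circ)$ and $S'=R_{(e,p)}(U,U')$. Semiopenness gives $S'\subset S$. Lemma \ref{unitary}, applied to $X_1$, shows that $S$ is open in the polynomial Bohr topology. We claim that $S'$ is dense in $S$ in this topology.

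Let $h\in S$. Replacing $p$ by $D_hp$ and $U'$ by $p(h)^{-1}U'$, we may assume that $h=0$. Then there are $x\in U$ and $x'\in U'$ with $\pi_1x=\pi_1x'$. Let $\beta:\Z\to\T^r$ be a polynomial with $\beta(0)=0$, and let $I$ be an open neighbourhood of $0$ in $\T^r$. We must find $n\in S'$ with $\beta(n)\in I-I$.

The values of $\tilde p=(p,\beta)$ generate a finitely generated nilpotent group $\widetilde G$, which acts on $X\times\T^r$. A subgroup $\Gamma$ of finite index in $\widetilde G$ is minimal on $X$. By the standard description of compact group extensions, the $\Gamma$-orbit closure of $(x,0)$ is a minimal set of the form
$$X_\Gamma=\{(y,w):w+K_\Gamma=\varphi_\Gamma(y)\}.$$
Here $K_\Gamma$ is a closed subgroup of $\T^r$, and $\varphi_\Gamma:X\to\T^r/K_\Gamma$ is continuous and $\Gamma$-equivariant. As $\Gamma$ has finite index, the translates of $\varphi_\Gamma$ generate an equicontinuous factor of $(X,G)$. Thus $\varphi_\Gamma(x)=\varphi_\Gamma(x')$, and $(x',0)\in X_\Gamma$.

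Decreasing chains of closed subgroups of $\T^r$ terminate, so we can choose $\Gamma$ with $K_\Gamma$ minimal. Then $(X_\Gamma,\Gamma)$ is totally minimal. For a suitable $l\in\N$, the values $\tilde p(ln)$ lie in $\Gamma$. They generate a subgroup of finite index, since a nonzero homomorphism $\widetilde G\to\Z$ sends $\tilde p$ to a nonconstant polynomial. By (i), some $\tilde p(ln)$ maps a point of $U\times I$ into $U'\times I$. This proves the claim.

Finally, apply Lemma \ref{unitary} to an invariant measure on $X$, with $f=1_U$ and $f'=1_{U'}$. We have $S'=\{\phi>0\}\subset\{\psi>0\}$, since the conditional expectation of an indicator function is positive almost everywhere on the corresponding set.

Let $F\subset S$ be finite. For $h\in F$, the open sets $\{\psi>0\}-h$ are all dense in $\bigcap_{h\in F}(S-h)$, which contains $0$. So for some $\varepsilon>0$, the set of $n$ with $\psi(n+h)>\varepsilon$ for all $h\in F$ is nonempty and open, and thus syndetic. Since $|\phi-\psi|$ has mean zero, $\bigcap_{h\in F}(S'-h)$ is nonempty. It is syndetic by Lemma \ref{open}, and Lemma \ref{pws} completes the proof. \qed

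\appendix

\section{Proof of Lemma \ref{unitary}}\label{app}

We use the main theorem of \cite{Leibman00}. It says that every unitary representation of $G$ is an orthogonal sum of closed subspaces $\mathcal H_i$ that are permuted by $G$, such that each element preserving $\mathcal H_i$ acts on it either as a scalar or without eigenvectors.

Apply this to $L^2(\mu)$. By linearity and uniform approximation, it suffices to study $\phi(n)=\langle p(n)v,w\rangle$ for $v\in\mathcal H_i$ and $w\in\mathcal H_j$. Let $\Gamma$ be the stabiliser of $\mathcal H_i$, and let $\Gamma_0\lhd\Gamma$ consist of the elements acting as scalars. The vector $v$ is $\mathcal K$-measurable if $\Gamma_0$ has finite index in $G$, and is orthogonal to $L^2(\mathcal K)$ otherwise.

If $\Gamma$ has infinite index, it lies in the kernel of a nonzero homomorphism $G\to\Z$, which sends $p$ to a nonconstant polynomial. Then $p(n)\mathcal H_i=\mathcal H_j$ for only finitely many $n$, so $\phi$ has finite support.

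Suppose that $\Gamma$ has finite index. For a suitable $l$ and every $h$, the sequence $p_h(n)=D_hp(ln)$ takes values in $\Gamma$. Its values generate a subgroup of finite index, again by considering homomorphisms to $\Z$.

If $\Gamma\ne\Gamma_0$, then $\Gamma/\Gamma_0$ is torsion-free, and it acts on $\mathcal H_i\otimes\overline{\mathcal H_i}$ with no nontrivial element fixing a nonzero vector. In such a representation, the averages along any nonconstant polynomial sequence $q$ tend strongly to $0$. For $q(n)=q(0)a^n$ this is the mean ergodic theorem. Otherwise $q(n)^{-1}q(n+k)$ is nonconstant for every $k\ne0$, and we use van der Corput's lemma and induction on the degree. Taking for $q$ the image of each $p_h$, we see that $|\phi|^2$ has mean zero.

If $\Gamma=\Gamma_0$, then $\Gamma$ acts on $\mathcal H_i$ by a character $\lambda$, and $\phi(ln+h)=\lambda(p_h(n))\phi(h)$. So $\phi$ is continuous in the polynomial Bohr topology. If $\lambda$ has infinite order, the polynomial phase $\lambda\circ p_h$ takes infinitely many values, and $\phi$ has mean zero by Weyl's theorem. If $\lambda$ has finite order, then $\mathcal H_i$ and its translates lie in $L^2(\Krat)$. This proves all the assertions. \qed

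\end{document}
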